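# Feedback vertex set is an independent set problem: a short proof of the o-mim-width theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergougnoux, Korhonen and Razgon proved that weighted Independent Set and Feedback Vertex Set can be solved in time $n^{O(k)}$, given a branch decomposition of one-sided mim-width $k$. We give a short, self-contained proof that needs no dynamic programming for forests. Instead, we reduce Feedback Vertex Set to Independent Set on a graph with $n^3$ vertices and width at most $9k$. The reduction also works for mim-width and sim-width. As a by-product, Feedback Vertex Set can be solved in time $n^{O(k\log^2 n)}$ on graphs of sim-width $k$, with no decomposition given.

## 1. Introduction

### Definitions

Let $G=(V,E)$ be a simple graph with $n\ge2$ vertices and nonnegative vertex weights $w$. Arithmetic on weights has unit cost. *Independent Set* asks for an independent set of maximum weight. *Feedback Vertex Set* asks for a minimum-weight set whose deletion leaves a forest, or equivalently for a maximum-weight induced forest. We write $N(S)$ for the set of vertices with a neighbor in $S$, and $N[v]$ for the closed neighborhood of $v$.

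A *cut* is a partition $(A,B)$ of $V$. An edge is *crossing* if it has one end on each side. A *cut matching* of size $m$ consists of vertices $a_1,\dots,a_m\in A$ and $b_1,\dots,b_m\in B$ such that
$$a_ib_j\in E\iff i=j.$$
For a cut $(A,B)$:

- its *mim-width* is the largest size of a cut matching;
- $\operatorname{umim}(A)$ is the largest size of a cut matching whose ends in $A$ are independent, and likewise for $\operatorname{umim}(B)$;
- its *o-mim-width* (one-sided mim-width) is $\min(\operatorname{umim}(A),\operatorname{umim}(B))$;
- its *sim-width* is the largest size of a cut matching whose ends in $A$ are independent and whose ends in $B$ are independent.

A *branch decomposition* is a tree with leaf set $V$ whose other nodes have degree three. Each tree edge *displays* the cut obtained by deleting it. For each of the three widths, the width of a decomposition is the largest width of a displayed cut, and the width of $G$ is the smallest width of a decomposition. Only edgeless graphs have width zero, so we assume $k\ge1$.

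### The theorem and previous proofs

**Theorem 1** (Bergougnoux, Korhonen and Razgon [1, Theorem 1]). *Given an $n$-vertex graph with a branch decomposition of o-mim-width $k$, Independent Set and Feedback Vertex Set can be solved in time $n^{O(k)}$.*

For the more restrictive mim-width, the result on Independent Set comes from [2, 3]. The result on Feedback Vertex Set is due to Jaffke, Kwon and Telle [4], with later proofs and extensions in [5, 6, 7]. Analogues for induced matching treewidth appear in [8, 9]. All these algorithms for Feedback Vertex Set deal with acyclicity inside the dynamic program.

The only proof of Theorem 1 that I know is the one in [1]. It imports a dynamic programming theorem from [7] and supplies a separate representative-set routine for each problem. The routine for forests needs:

1. a bound on the number of "important" vertices of an induced forest at a cut, proved by a traversal and a case analysis;
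2. a family of triples of vertex sets, with a compatibility relation for each side of the cut;
3. for each triple, an equivalence relation recording how a partial solution connects the important vertices;
4. a lemma that reroutes cycles between equivalent partial solutions.

### What is new

We replace these four steps by one reduction.

**Theorem 2.** *From a weighted $n$-vertex graph $G$ one can construct, in polynomial time, a weighted graph $H$ with $n^3$ vertices and a map $\pi:V(H)\to V(G)$ with the following properties.*

*(a) The image of a maximum-weight independent set of $H$ is a maximum-weight induced forest of $G$.*

*(b) A branch decomposition of $G$ of o-mim-width $k$ can be turned, in polynomial time, into one of $H$ of o-mim-width at most $9k$. The same holds for sim-width and for mim-width.*

Section 2 solves Independent Set directly, with one pruning rule and no imported theorem. Section 3 proves Theorem 2. **These two sections are the whole proof of Theorem 1.** The price of the simplification is a larger constant in the exponent for Feedback Vertex Set than in [1].

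Section 4 gives consequences. It is shown in [1] that Independent Set can be solved in time $n^{O(k\log^2n)}$ on graphs of sim-width $k$. The reduction gives the same bound for Feedback Vertex Set, which to my knowledge is new.

### Ideas taken from elsewhere

The private-neighbor argument in Lemma 3 is that of Belmonte and Vatshelle [3], in the one-sided form of [10, 1]. The dynamic program is a standard exchange argument in the style of [2].

Certifying acyclicity by parents and depths is standard in proof labeling schemes [11], and the graph $H$ is a conflict graph in the style of [12]. Gartland et al. [13] guess positions in a degeneracy ordering within a branching algorithm. Munaro and Yang [14] reduce independent packing problems to Independent Set while preserving sim-width.

The new point is Lemma 6: the conflict graph of parent-and-depth labels has essentially the same width as $G$, even though each vertex has $n^2$ possible labels.

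## 2. Independent Set

**Lemma 3.** *Given a cut of o-mim-width at most $k$, one can list $O(n^k)$ vertex sets in time $O(n^{k+2})$ such that no listed set contains a crossing edge, and every independent set is contained in a listed set.*

*Proof.* For a side $A$ with opposite side $B$, and for $S\subseteq A$, put
$$B_S=B\setminus N(S),\qquad R_S=B_S\cup\bigl(A\setminus N(B_S)\bigr).$$
By construction $R_S$ contains no crossing edge. List $R_S$ for both choices of the side $A$ and all $S\subseteq A$ with $|S|\le k$.

Let $I$ be independent, and name the sides so that $\operatorname{umim}(A)\le k$. We have $I\cap B\subseteq B_{I\cap A}$, and no vertex of $I\cap A$ has a neighbor in $B_{I\cap A}$. Hence $I\subseteq R_{I\cap A}$.

Take an inclusion-minimal $S\subseteq I\cap A$ with $B_S=B_{I\cap A}$, so that $R_S=R_{I\cap A}$. By minimality, each vertex of $S$ has a neighbor in $B$ that is adjacent to no other vertex of $S$. These pairs form a cut matching, and $S$ is independent. Thus $|S|\le k$, and $R_S$ is listed. ∎

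**Proposition 4.** *Given a branch decomposition of o-mim-width at most $k$, Independent Set can be solved in time $O(n^{3k+3})$.*

*Proof.* Subdivide an edge of the tree and root the tree at the new node. Let $V_t$ be the set of leaves of the subtree rooted at $t$. Let $\mathcal R_t$ be the list from Lemma 3 for the cut $(V_t,V\setminus V_t)$; at the root, take $\mathcal R_t=\{V\}$.

We compute tables $\mathcal T_t$ of independent subsets of $V_t$, from the leaves up. At a leaf $v$, the table is $\{\emptyset,\{v\}\}$. At a node $t$ with children $s,s'$, a *candidate* is an independent set of the form $X\cup X'$ with $X\in\mathcal T_s$ and $X'\in\mathcal T_{s'}$. The rule is:

> For each $R\in\mathcal R_t$ that contains a candidate, put one heaviest candidate contained in $R$ into $\mathcal T_t$.

We claim that for every node $t$ and every independent set $I$ of $G$, there is $X\in\mathcal T_t$ such that $(I\setminus V_t)\cup X$ is independent and has weight at least $w(I)$.

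This is clear at a leaf. At any other node, apply the claim first at $s$ and then at $s'$. This gives an independent set $I'=(I\setminus V_t)\cup Y$, where $Y$ is a candidate and $w(I')\ge w(I)$. Choose $R\in\mathcal R_t$ containing $I'$, and let $X$ be the candidate kept for $R$. Then $w(X)\ge w(Y)$. The independent sets $I\setminus V_t$ and $X$ both lie in $R$, on opposite sides of the cut, so their union is independent. This proves the claim.

By the claim, the root table contains an optimal solution. Each table has $O(n^k)$ members. At each of the $O(n)$ nodes we test $O(n^{2k})$ unions against $O(n^k)$ sets, in time $O(n^2)$ per test. ∎

If $k$ is not supplied, we can compute it in time $n^{O(k)}$ by searching each displayed cut for cut matchings of increasing size.

## 3. Feedback Vertex Set

### The graph $H$

The vertices of $H$ are the triples
$$(v,p,d)\in V\times V\times\{0,\dots,n-1\},$$
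read as "$v$ is in the forest, with parent $p$ and depth $d$". Such a triple is a *copy* of $v$. It has weight $w(v)$, and $\pi$ maps it to $v$.

We say that $(v,p,d)$ *points to* every copy of $p$ of depth $d-1$. Two distinct vertices of $H$ are adjacent exactly when

- they are copies of the same vertex, or
- they are copies of adjacent vertices of $G$, and neither points to the other.

An independent set $I$ of $H$ contains at most one copy of each vertex, so $w(I)=w(\pi(I))$. The next lemma therefore proves Theorem 2(a).

**Lemma 5.** *A set $F\subseteq V$ induces a forest if and only if $F=\pi(I)$ for some independent set $I$ of $H$.*

*Proof.* Suppose $G[F]$ is a forest. Root each component, and let each root be its own parent. For each $v\in F$, take the copy recording its parent and depth. Every edge of $G[F]$ joins a child to its parent, and the child's copy points to the parent's. So these copies are independent.

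Conversely, suppose $I$ is independent and $G[\pi(I)]$ contains a cycle. Among the copies in $I$ of the vertices of this cycle, let $a$ have the largest depth. Let $b,c\in I$ be the copies of the two neighbors of $\pi(a)$ on the cycle. By the choice of $a$, neither points to $a$. Since $I$ is independent, $a$ must point to both. But $a$ points to copies of only one vertex, a contradiction. ∎

### The width of $H$

The *lift* of a cut $(A,B)$ of $G$ is the cut $(\pi^{-1}(A),\pi^{-1}(B))$ of $H$.

**Lemma 6.** *Let $a_1b_1,\dots,a_mb_m$ be a cut matching of the lift of $(A,B)$. There is a set $J$ of at least $m/9$ indices such that the pairs $\pi(a_j)\pi(b_j)$, $j\in J$, form a cut matching of $(A,B)$. Moreover, if the $a_i$ are independent in $H$, then the $\pi(a_j)$, $j\in J$, are independent in $G$. The same holds for the $b_i$.*

*Proof.* The ends of the edge $a_ib_i$ lie on opposite sides of a lift, so they are not copies of the same vertex. Hence
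$$\pi(a_i)\pi(b_i)\in E,\quad\text{and neither of }a_i,b_i\text{ points to the other.}\tag{1}$$
Call two vertices of $H$ *twins* if they are copies of the same vertex with the same depth. The vertices to which a given vertex points are all twins. A vertex that points to one of two twins also points to the other.

*Step 1: no vertex points to three of the $2m$ ends.* Otherwise three ends are twins. They lie on the same side, so by symmetry let them be $b_1,b_2,b_3$. Take distinct $i,j\in\{1,2,3\}$. Since $b_j$ is a twin of $b_i$, (1) shows that $\pi(a_i)\pi(b_j)\in E$ and that $a_i$ does not point to $b_j$. Yet $a_i$ and $b_j$ are nonadjacent. Therefore $b_j$ points to $a_i$.

In particular $b_1$ points to both $a_2$ and $a_3$, so these are twins. Since $b_2$ points to $a_3$, it also points to $a_2$. This contradicts (1).

*Step 2: discard the pointers.* Form a digraph on $\{1,\dots,m\}$ with an arc from $i$ to $j\ne i$ whenever one of $a_i,b_i$ points to one of $a_j,b_j$. By Step 1, every out-degree is at most $4$. So every nonempty subdigraph has a vertex of in-degree at most $4$, and this vertex has at most $8$ neighbors in that subdigraph. Repeatedly select such a vertex and delete it together with its neighbors. The selected indices form a set $J$ with $|J|\ge m/9$ and no arc inside it.

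Let $i,j\in J$ be distinct, and let $x\in\{a_i,b_i\}$ and $y\in\{a_j,b_j\}$. Neither of $x,y$ points to the other. So if $x,y$ are nonadjacent in $H$, then $\pi(x),\pi(y)$ are distinct and nonadjacent in $G$. Together with (1), this gives all the assertions. ∎

**Proof of Theorem 2(b).** Replace each leaf $v$ of the decomposition by a rooted binary tree whose leaves are the copies of $v$.

An old tree edge now displays the lift of its old cut $(A,B)$. By Lemma 6,
$$\operatorname{umim}_H(\pi^{-1}(A))\le9\operatorname{umim}_G(A),$$
and likewise for $B$. So the o-mim-width of the cut grows by a factor of at most $9$. Lemma 6 gives the same factor for sim-width and mim-width.

A new tree edge displays a cut with one side consisting of copies of a single vertex $v$. That side is a clique, so the cut has o-mim-width and sim-width at most $1$.

For mim-width, which Theorem 1 does not need, take a cut matching of size at least two in such a cut. No end on the other side is a copy of $v$, since it would be adjacent to the whole clique. The matching is thus also a cut matching of the lift of $(\{v\},V\setminus\{v\})$, and Lemma 6 bounds its size by $9$. ∎

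**Proof of Theorem 1.** For Independent Set, apply Proposition 4 to $G$. For Feedback Vertex Set, apply it to $H$, which has $n^3$ vertices and a decomposition of o-mim-width at most $9k$. This gives a maximum-weight independent set $I$ of $H$ in time $n^{O(k)}$. Return $V\setminus\pi(I)$. ∎

## 4. Consequences

### Sim-width without a decomposition

The graph $H$ is built without reference to a decomposition, so the reduction also transfers algorithms that use none. This matters because deciding whether any of the three widths is at most a given constant is NP-hard [15].

The *neighbor-depth* of a graph [1] is defined recursively. It is $0$ for the empty graph, and it is the maximum over the components for a disconnected graph. For a nonempty connected graph $G$, it is the least $d$ such that, for some vertex $v$, the graph $G-N[v]$ has neighbor-depth at most $d-1$ and $G-v$ has neighbor-depth at most $d$.

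**Theorem 7.** *An $n$-vertex graph of sim-width $k$ has neighbor-depth $O(k\log^2n)$. On such graphs, Independent Set and Feedback Vertex Set can be solved in time $n^{O(k\log^2n)}$ without a decomposition.*

The statements on neighbor-depth and Independent Set are from [1]. We include a proof for completeness. It uses the edge-counting idea of [1], but obtains the depth bound and the algorithm together.

*Proof.* For $U\subseteq V$ and an integer $d\ge0$, define $\mathrm{Solve}(U,d)$ as follows.

1. If $U=\emptyset$, return $\emptyset$. Otherwise, if $d=0$, fail.
2. If $G[U]$ is disconnected, call $\mathrm{Solve}(C,d)$ on each component $C$. Fail if any call fails, and otherwise return the union of the answers.
3. Otherwise call $\mathrm{Solve}(U\setminus N[v],d-1)$ for every $v\in U$, and fail if all these calls fail. Fix one $v$ whose call returned a set $I_v$, and call $\mathrm{Solve}(U\setminus\{v\},d)$. Fail if this call fails, and otherwise return the heavier of its answer and $I_v\cup\{v\}$.

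By induction, a successful call returns a maximum-weight independent set of $G[U]$ and shows that $G[U]$ has neighbor-depth at most $d$.

Consider a call together with its descendants that have the same $d$. Their nonempty arguments are distinct, and any two are nested or disjoint. So there are $O(n)$ such calls, and each makes at most $n$ calls with parameter $d-1$. The running time is therefore $n^{O(d+1)}$.

Let $h(m)=\sum_{i=1}^m1/i$, with $h(0)=0$, and let $L=\lceil2k\,h(n^2)\rceil$. We prove by induction on $j\ge0$ that
$$\mathrm{Solve}(W,d)\text{ succeeds whenever }|W|\le(3/2)^j\text{ and }d\ge1+jL.\tag{2}$$
This is clear if $|W|\le1$. So let $|W|\ge2$, which forces $j\ge1$.

Root a decomposition of sim-width $k$ as in Proposition 4. Walk down from the root, always to a child whose subtree contains the most vertices of $W$. Stop at the first node whose subtree contains at most $2|W|/3$ of them. That subtree contains more than $|W|/3$, so each side of its cut contains at most $(3/2)^{j-1}$ vertices of $W$.

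For $U\subseteq W$, let $m(U)$ be the number of edges of $G[U]$ crossing this cut. We show, by an inner induction on $|U|$, that $\mathrm{Solve}(U,d)$ succeeds whenever
$$d\ge1+(j-1)L+2k\,h(m(U)).$$
Taking $U=W$ then gives (2).

If $U$ lies on one side of the cut, use the outer induction. If $G[U]$ is disconnected, use the inner induction. Otherwise $m=m(U)\ge1$. Take an inclusion-maximal induced matching of $G[U]$ consisting of crossing edges. It has at most $2k$ ends, and every crossing edge of $G[U]$ meets $N[v]$ for one of these ends $v$. So for some $v\in U$, the number $m'=m(U\setminus N[v])$ satisfies $m-m'\ge m/(2k)$. Hence
$$h(m)-h(m')\ge\frac{m-m'}{m}\ge\frac1{2k}.$$
By the inner induction, $\mathrm{Solve}(U\setminus N[v],d-1)$ succeeds. So does the last call of step 3, whichever vertex is fixed there. This proves (2).

Taking $j=\lceil\log_{3/2}n\rceil$ shows that $\mathrm{Solve}(V,d)$ succeeds for some $d=O(k\log^2n)$. We find such a $d$ by trying $d=1,2,\dots$ in turn. For Feedback Vertex Set, run this algorithm on $H$, which has $n^3$ vertices and sim-width at most $9k$ by Theorem 2. ∎

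### Degenerate induced subgraphs

A graph is *$r$-degenerate* if every nonempty induced subgraph has a vertex of degree at most $r$. Equivalently, its vertices can be ordered so that each has at most $r$ earlier neighbors. Forests are the case $r=1$.

**Corollary 8.** *For each fixed $r\ge1$, the running times in Theorems 1 and 7 also hold for finding a maximum-weight induced $r$-degenerate subgraph.*

*Proof.* Let the copies of $v$ be the triples $(v,P,d)$, where $0\le d<n$ and $P$ is a set of at most $r$ pairs $(p,e)$ with $p\in V$ and $0\le e<d$. For each $(p,e)\in P$, this copy points to all copies of $p$ of depth $e$. Define adjacency and twins as before. The resulting graph has $n^{O(r)}$ vertices.

Lemma 5 carries over. Given an ordering as above, use positions as depths and let $P$ list the earlier neighbors with their positions. Conversely, let $I'$ be a nonempty subset of an independent set, and let $a$ be a deepest copy in $I'$. Then $a$ points to every member of $I'$ that is a copy of a neighbor of $\pi(a)$. So $\pi(a)$ has degree at most $r$ in $G[\pi(I')]$.

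In Lemma 6, suppose $b_1,\dots,b_s$ are twins. As in Step 1, for $i,j\le s$ the vertex $b_j$ points to $a_i$ exactly when $i\ne j$. Hence no two of $a_1,\dots,a_s$ are twins. Since $b_1$ points to $s-1$ of them, $s\le r+1$. The same bound holds on the other side, so each vertex points to at most $r(r+1)$ ends. Step 2 then loses a factor of $4r(r+1)+1=(2r+1)^2$ in place of $9$. The rest of the argument is unchanged. ∎

## References

1. B. Bergougnoux, T. Korhonen, I. Razgon. New width parameters for independent set: one-sided-mim-width and neighbor-depth. WG 2023. arXiv:2302.10643.
2. B.-M. Bui-Xuan, J. A. Telle, M. Vatshelle. Fast dynamic programming for locally checkable vertex subset and vertex partitioning problems. *Theoret. Comput. Sci.* 511, 2013.
3. R. Belmonte, M. Vatshelle. Graph classes with structured neighborhoods and algorithmic applications. *Theoret. Comput. Sci.* 511, 2013.
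4. L. Jaffke, O. Kwon, J. A. Telle. Mim-width II. The feedback vertex set problem. *Algorithmica* 82, 2020.
5. B. Bergougnoux, M. M. Kanté. More applications of the $d$-neighbor equivalence: acyclicity and connectivity constraints. *SIAM J. Discrete Math.* 35, 2021.
6. B. Bergougnoux, C. Papadopoulos, J. A. Telle. Node Multiway Cut and Subset Feedback Vertex Set on graphs of bounded mim-width. arXiv:1910.00887.
7. B. Bergougnoux, J. Dreier, L. Jaffke. A logic-based algorithmic meta-theorem for mim-width. SODA 2023.
8. P. T. Lima, M. Milanič, P. Muršič, K. Okrasa, P. Rzążewski, K. Štorgel. Tree decompositions meet induced matchings: beyond Max Weight Independent Set. arXiv:2402.15834.
9. H. L. Bodlaender, F. V. Fomin, T. Korhonen. Finding sparse induced subgraphs on graphs of bounded induced matching treewidth. arXiv:2507.07975.
10. I. Razgon. Classification of OBDD size for monotone 2-CNFs. IPEC 2021.
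11. A. Korman, S. Kutten, D. Peleg. Proof labeling schemes. *Distributed Computing* 22, 2010.
12. U. Feige, S. Goldwasser, L. Lovász, S. Safra, M. Szegedy. Interactive proofs and the hardness of approximating cliques. *J. ACM* 43, 1996.
13. P. Gartland, D. Lokshtanov, M. Pilipczuk, M. Pilipczuk, P. Rzążewski. Finding large induced sparse subgraphs in $C_{>t}$-free graphs in quasipolynomial time. STOC 2021. arXiv:2007.11402.
14. A. Munaro, S. Yang. On algorithmic applications of sim-width and mim-width of $(H_1,H_2)$-free graphs. *Theoret. Comput. Sci.* 955, 2023.
15. B. Bergougnoux, É. Bonnet, J. Duron. Mim-width is paraNP-complete. ICALP 2025.
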